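# THE TRANSITIONS $n\gamma\to\nu\bar\nu$ AND $\gamma\to\gamma\gamma,\ \gamma e^+e^-$ IN A STRONG MAGNETIC FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop amplitudes with any number of photons, with or without a vector or axial neutrino current, are found in a strong magnetic field up to and including the field-independent term. For an odd number of vertices this is the leading term. The one-loop spectrum of the "forbidden" splitting channel is obtained for arbitrary field strength, in the whole interval between the two lowest pair thresholds. In this interval the photon also decays into $\gamma e^+e^-$, at order $\alpha^2$ rather than $\alpha^3$. This probability is calculated exactly in the field, and it exceeds the known high-energy splitting probability wherever the latter is valid. The total strong-field decay probability, with photon dispersion included, is found in closed form at high energy.

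## 1. Photon Vertices in a Strong Field

A constant magnetic field allows an electron loop to couple three photons, or two photons and a neutrino pair. We direct the field along the third axis and write $b=eB$. Indices $i,j$ refer to the transverse plane and $a,c$ to the longitudinal one. Photon modes 1 and 2 are Adler's $\parallel$ and $\perp$ modes.

For collinear photons the three-vertex loop is known at any field strength [1, 2]. For general momenta it is known as a multiple proper-time integral [3]. Chistyakov, Kuznetsov and Mikheev [4] found that, as $b\to\infty$, the amplitudes of $\gamma\gamma\to\nu\bar\nu$ and $\gamma\to\gamma\gamma$ become independent of the field. Their amplitudes contain the function

$$
H(s)=\int_0^1\frac{s\,dv}{s_v-s-i0},\qquad s_v=\frac{4m^2}{1-v^2},\qquad s=k_\parallel^2 . \tag{1}
$$

The same function governs the dispersion of mode 2 [5]:

$$
k_\perp^2-s=M^2H(s),\qquad M^2=2\alpha b/\pi . \tag{2}
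$$

For a photon of energy $\omega$ moving across the field, with $m^2\ll\omega^2\ll b$, Ref. [4] gives the spectrum and probability of $\gamma_1\to\gamma_1\gamma_2$ as

$$
\frac{dW_{1\to12}}{d\omega'}=\frac{\alpha^3}{2}\,\frac{p}{\omega'+p},\qquad p=\sqrt{(\omega-\omega')^2-4m^2},\qquad W_{1\to12}\simeq\frac{\alpha^3\omega}{16}. \tag{3}
$$

We use the same frame. At an angle $\theta$ to the field, a probability $W(\omega)$ becomes $\sin\theta\,W(\omega\sin\theta)$.

The full vector and axial three-vertex tensors were given later [6]. The vector one was studied at large transverse momenta in Ref. [7] and in a plasma in Ref. [8]. For $N$ vertices, Refs. [7, 9] give the loop restricted to the lowest Landau level, and Ref. [9] reduces its scalar integrals to $H$. Amplitudes with any $N$ are also known at energies far below $m$ [10].

## 2. What Remains to Be Found?

For odd $N$, the term linear in $b$ cancels in the vector and axial amplitudes [9]. The next term receives contributions from excited Landau levels. To our knowledge it has been calculated at general $\omega/m$ only for $N=3$. Sections 3 and 4 give it for all $N$.

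A mode-1 photon does not convert into a pair at tree level in the whole window

$$
2m<\omega<m+\sqrt{m^2+2b}. \tag{4}
$$

Equation (3) covers only part of this window, and only for $b\gg m^2$. Section 5 removes both restrictions.

Splitting has been regarded as the only QED absorption mechanism in the window (4), see Ref. [8]. However, $\gamma_1\to\gamma e^+e^-$ is open there. Its amplitude is related by crossing to known ones [11], and its resonant regime was studied in Ref. [12]. We know of no calculation of its probability in the window (4). Sections 5 and 6 give this probability and the total one.

## 3. Reduction of the Loop to Two Dimensions

We work in Euclidean space and absorb the charge into the potentials. Take $\gamma_a=\tau_a\sigma_3$, $\gamma_i=\sigma_i$ and $\gamma_5=\tau_5\sigma_3$, where $\tau_a,\tau_5$ are two-dimensional Dirac matrices and $\sigma$ are Pauli matrices.

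For the photon field choose the gauge $A_i=-\epsilon_{ij}\partial_j\varphi$. A mode-1 photon is then $\varphi=e^{ikx}/k_\perp$. The remaining polarizations are contained in $A_a$, and we call such legs longitudinal.

The amplitudes are generated by $\Gamma=-\mathrm{Tr}\ln K$, where

$$
K=\begin{pmatrix}m+\hat D&-Q^\dagger\\ Q&m-\hat D\end{pmatrix},\qquad \hat D=\tau_a(\partial_a-iA_a),\qquad Q=Q_0+\partial_+\varphi=e^{-\varphi}Q_0e^{\varphi}. \tag{5}
$$

Here $\partial_\pm=\partial_1\pm i\partial_2$, and $Q_0=D_1+iD_2$ contains only the constant field. One has $Q_0^\dagger Q_0=2bn$ and $Q_0Q_0^\dagger=2b(n+1)$, with $n$ the oscillator number operator.

Let $P$ project onto $n=0$, and set $T(f)=PfP$. Then

$$
Pe^{ilx}u^{n}e^{ikx}P=e^{(1-u)\zeta}\,T(e^{i(k+l)x}),\qquad \zeta=\frac{(lk)_\perp+i\,l\wedge k}{2b}, \tag{6}
$$

where $l\wedge k=l_1k_2-l_2k_1$. Indeed, a plane wave displaces the oscillator, so the left side is the exponential of a linear function of $u$. Its slope at $u=1$ follows from $[Q_0,f]=\partial_+f$.

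At $u=0$, Eq. (6) is the usual algebra of the lowest level [13]. With $\nabla$ the transverse gradient, it gives

$$
T(f)T(g)=T\Big(fg-\frac{\nabla f\cdot\nabla g+i\{f,g\}}{2b}\Big)+O(b^{-2}),\qquad \mathrm{Tr}_\perp T(f)=\frac b{2\pi}\int d^2x_\perp f, \tag{7}
$$

where $\{f,g\}=\epsilon_{ij}\partial_if\,\partial_jg$.

### 3.1. Terms polynomial in the mass

At fixed $m$ and fixed momenta, the large-$b$ expansion of the loop is the sum of a hard and a soft part [14]. The hard part comes from loop momenta of order $\sqrt b$ and is a Taylor series in $m$ and the external momenta. In the soft part, the propagators of the excited levels are expanded in $1/b$.

At each order in $1/b$ the hard part is thus polynomial in $m$. So are the anomalies and the Jacobians of the field redefinitions used below. Such terms can be fixed without calculating them.

Consider an amplitude with $N\ge3$ legs, at least $N-1$ of which are photons. It is analytic at small momenta. By the Ward identities it vanishes with each of $N-1$ independent photon momenta, so it is $O(k^{N-1})$. The coefficient of $b^j$ has mass dimension $4-N-2j$. For $j\ge0$ it therefore tends to zero as $m\to\infty$.

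A polynomial that vanishes at infinity is zero. Hence an expression for these coefficients is exact if it is correct up to a polynomial in $m$ and vanishes as $m\to\infty$.

### 3.2. Elimination of the excited levels

As in the Aharonov–Casher construction of zero modes [15], multiply $K$ on both sides by $e^{-\sigma_3\varphi}$. The result is

$$
\begin{pmatrix}X&-Q_0^\dagger\\ Q_0&Y\end{pmatrix},\qquad X=e^{-\varphi}(m+\hat D)e^{-\varphi},\qquad Y=e^{\varphi}(m-\hat D)e^{\varphi}.
$$

Put $R=Q_0^\dagger(Q_0Q_0^\dagger)^{-1}$, so that $Q_0R=1$, $RQ_0=1-P$ and $PR=0$. For the upper and lower components $\chi_\pm$, the equations of the excited modes read

$$
\chi_-=R^\dagger X\chi_+,\qquad (1-P)\chi_+=-RY\chi_- .
$$

Eliminating these modes leaves their own determinant, which is purely hard, and the operator

$$
K_{\rm eff}=PX(1+RYR^\dagger X)^{-1}P=PXP-PXR\,Y\,R^\dagger XP+\dots \tag{8}
$$

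Now $PXR=[P,X]R$. Both factors on the right are $O(b^{-1/2})$, the first by Eq. (6). The same holds for $R^\dagger XP$. All terms after the first in Eq. (8) are therefore $O(b^{-2})$. The trace supplies one power of $b$, so they contribute $O(1/b)$ to $\Gamma$. Error estimates here and below ignore logarithms.

Define $G=T(e^{-2\varphi})^{1/2}$. Direct multiplication gives

$$
G^{-1}PXP\,G^{-1}=m+\tau_a(\partial_a-i\mathcal A_a),\qquad
\mathcal A_a=G^{-1}T(e^{-2\varphi}A_a)G^{-1}+\tfrac i2[G^{-1},\partial_aG].
$$

From Eq. (7), with errors $O(b^{-2})$,

$$
G\,T(f)\,G=T\big(e^{-2\varphi}(f+\nabla\varphi\cdot\nabla f/b)\big),\qquad [G^{-1},\partial_aG]=\tfrac ib\,T(\{\varphi,\partial_a\varphi\}).
$$

Thus, to all orders in the photon fields starting from the third,

$$
\Gamma=-\mathrm{Tr}\ln\big[m+\tau_a\big(\partial_a-iT(\bar A_a)\big)\big]+O(1/b), \tag{9}
$$

$$
\bar A_a=A_a-\frac1b\Big(\nabla\varphi\cdot\nabla A_a+\frac12\{\varphi,\partial_a\varphi\}\Big). \tag{10}
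$$

The trace runs over the lowest level and is regularized gauge invariantly. Equation (9) with $\bar A=A$ is the action of Ref. [7]. At this order the whole effect of the excited levels is the substitution (10). It has the form of the Seiberg–Witten map, whose role in Landau-level problems is known from the quantum Hall effect [16].

### 3.3. The weak current

Add $-i\gamma_\mu\gamma_5S_\mu$ to $K$ and work to first order in $S$. Any $S_\mu$ is the sum of a field with $S_i=-\epsilon_{ij}\partial_j\psi$ and a gradient $\partial_\mu\eta$.

In the first case, the steps of Section 3.2 apply to the components $\tau_5=\pm1$ with the fields $\varphi\pm\psi$ and $A_a\pm S_a$. The kinetic term then gives the variation of Eq. (10) under $\delta\varphi=\psi$, $\delta A_a=S_a$. The mass term connects the two components and becomes

$$
m\big(1+\tau_5[G^{-1},\delta G]\big)=m(1+2i\tau_5\Theta),\qquad \Theta=T(\{\varphi,\psi\})/2b .
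$$

A two-dimensional chiral rotation removes $\Theta$ and adds $\partial_a\Theta-i[\mathcal A_a,\Theta]$ to the axial field. Using $\partial_i\psi=\epsilon_{ij}S_j$, the total axial field is $T(\bar S_a)$, where

$$
\bar S_a=S_a-\frac1b\big(\nabla\varphi\cdot\nabla S_a+\epsilon_{ij}F_{ia}S_j\big),\qquad F_{ia}=\partial_iA_a-\partial_aA_i . \tag{11}
$$

In the second case, a four-dimensional chiral rotation turns $\partial_\mu\eta$ into the mass term $me^{2i\gamma_5\eta}$. This reduces to $\Theta=T(\eta-\nabla\varphi\cdot\nabla\eta/b)$. Its covariant derivative is again given by Eq. (11), because

$$
\epsilon_{ij}F_{ia}\partial_j\eta=\{A_a,\eta\}+\nabla\partial_a\varphi\cdot\nabla\eta .
$$

Since $\tau_a\tau_5=\pm i\epsilon_{ac}\tau_c$, the axial field enters Eq. (9) as a vector field with the dual polarization. Equation (11) also holds for a vector current, where the terms with $\Theta$ are gauge transformations of Eq. (9).

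All amplitudes generated in this way vanish as $m\to\infty$. By Section 3.1, no polynomial has to be added.

## 4. Partial Amplitudes with Any Number of Photons

Let all momenta $k_r$ be incoming, and let $e_r$ be longitudinal polarization vectors. With $\hat e=\tau_ae_a$, define the ordered two-dimensional loop

$$
L(1,\dots,n)=\int\frac{d^2\ell}{(2\pi)^2}\,\mathrm{tr}\prod_{r=1}^n i\hat e_r\,(m+i\hat\ell_r)^{-1},\qquad \ell_r=\ell-(k_1+\dots+k_r)_\parallel .
$$

Its sum over cyclic orderings $\sigma$ is the photon amplitude $\Pi_n=\sum_\sigma L(\sigma)$ of two-dimensional QED. In particular, $\Pi_2$ is $-H/\pi$ times the projector orthogonal to $k_\parallel$.

By Eq. (6), the transverse trace for an ordering is

$$
\frac b{2\pi}\exp\Big(-\sum_r\frac{k_{r\perp}^2}{4b}+\frac{i\vartheta_\sigma}{2b}\Big),\qquad \vartheta_\sigma=\sum_{r<r'}k_{\sigma(r)}\wedge k_{\sigma(r')} .
$$

Reversing the ordering changes the sign of $\vartheta_\sigma$ and multiplies $L$ by $(-1)^n$. Hence $\Pi_n=0$ for odd $n$.

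Let $\Gamma_N^{(h)}$ be the amplitude whose first $h$ legs are mode-1 photons and whose other legs are longitudinal. For **odd $N\ge3$**, expansion of Eqs. (9) and (10) gives, with errors $O(1/b)$,

$$
\Gamma_N^{(0)}=\frac i{4\pi}\sum_\sigma\vartheta_\sigma L(\sigma), \tag{12}
$$

$$
\Gamma_N^{(1)}=\frac1{2\pi}\sum_{r=2}^N\frac{(k_1k_r)_\perp}{k_{1\perp}}\;\Pi_{N-1}\big(2,\dots,[e_r;\,k_r+k_1],\dots,N\big), \tag{13}
$$

$$
\Gamma_N^{(2)}=\frac i{2\pi}\,\frac{k_1\wedge k_2}{k_{1\perp}k_{2\perp}}\;\Pi_{N-1}\big([k_{2\parallel};\,k_1+k_2],3,\dots,N\big),\qquad \Gamma_N^{(h\ge3)}=0 . \tag{14}
$$

The symbol $[e;k]$ denotes a leg with polarization $e$ and momentum $k$. Transversality of $\Pi_{N-1}$ was used in Eq. (14).

For **even $N\ge4$**, to the same accuracy,

$$
\Gamma_N^{(0)}=\frac1{2\pi}\Big(b-\frac14\sum_rk_{r\perp}^2\Big)\Pi_N,\qquad \Gamma_N^{(h\ge1)}=0 . \tag{15}
$$

So for even $N$ the excited levels do not correct the result of Ref. [9] at order $b^0$.

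Now let one leg be a neutrino current $S_\mu$ of momentum $k$. Its longitudinal part is an ordinary longitudinal leg in Eqs. (12)–(15). By Eq. (11), its transverse part adds a sum over the photons,

$$
\Gamma_N^\perp=\frac1{2\pi}\sum_r\Pi_{N-1}\big(\dots,[f^{(r)};\,k_r+k],\dots\big),\qquad f_a^{(r)}=-\epsilon_{ij}F^{(r)}_{ia}S_j . \tag{16}
$$

Here each of the other photons enters with its longitudinal polarization, which is zero for mode 1. For the axial current, $S_a$ and $f_a^{(r)}$ are replaced by their duals. The couplings are $e$ for each photon and $g_{V,A}G_F/\sqrt2$ for the current.

As a check, take $N=3$ with $S$ along the mode-1 vector. The prefactor in Eq. (16) becomes $e^2/2\pi^2=2\alpha/\pi$. Up to phases, a photon $k''$ gives

$$
f=\frac{(k\wedge k'')\,k''_\parallel}{k_\perp k''_\perp}\quad\text{(mode 1)},\qquad f=\frac{(kk'')_\perp\,\varepsilon''}{k_\perp}\quad\text{(mode 2)},
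$$

where $\varepsilon$ is the unit polarization vector of mode 2. Contract $f$ or its dual with $\varepsilon'H(s')$ and add the interchanged term. This reproduces $\mathcal M^{V,A}_{112}$ and $\mathcal M^{V,A}_{122}$ of Ref. [4].

## 5. Photon Decay in a Field of Any Strength

No expansion in $1/b$ is made in this section. Let the initial mode-1 photon move along axis 1. The final photon has energy $\omega'$, transverse momentum $t$ at azimuth $\beta$, and $|k_3'|=p$. For $k''=k-k'$ write

$$
s=k''^2_\parallel=\omega^2+t^2-2\omega\omega',\qquad q^2=k''^2_\perp=\omega^2+t^2-2\omega t\cos\beta,\qquad \kappa=q^2-s .
$$

Counting both signs of $k_3'$, one has

$$
2\omega p=\sqrt{(\omega^2-t^2-s)^2-4t^2s},\qquad \frac{d^3k'}{\omega'}=\frac{t\,dt\,d\beta\,ds}{\omega p},
$$

$$
(k'\varepsilon'')^2=\frac{\omega^2p^2}{s},\qquad (\varepsilon'\varepsilon'')^2=1+\frac{\omega^2p^2}{t^2s}. \tag{17}
$$

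### 5.1. The channel $\gamma_1\to\gamma e^+e^-$

In the window (4), both leptons must be in the lowest level. Write $K=K_0+V$, and put $g=(\ell^2+m^2+Q_0Q_0^\dagger)^{-1}$, where $\ell$ is the longitudinal momentum of the virtual electron. Inverting $K_0$, the terms of the second-order amplitude that contain $\varphi$ are

$$
-PVK_0^{-1}VP=P\big[\,i(\partial_-\hat A)\,g\,\partial_+\varphi+i(\partial_-\varphi)\,g\,\partial_+\hat A+(\partial_-\varphi)(m+i\hat\ell)\,g\,\partial_+\varphi\,\big]P .
$$

Substitute

$$
g=\frac1{2b}\int_0^1du\,u^{n-\delta},\qquad \delta=-\frac{\ell^2+m^2}{2b}.
$$

Equation (6) then sums over all intermediate levels.

For given $k''$ there are two pair states. The lepton energies are $E=(\omega-\omega'\mp vp)/2$, with $v$ defined by $s=s_v$. The two diagrams therefore have

$$
\delta_\pm=\frac{\omega^2-2\omega E}{2b}=\frac{\omega(\omega'\pm vp)}{2b}.
$$

Since $E\ge m$, both are less than 1 in the window (4), and there is no resonance. Define

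$$
U(\delta)=e^{-i\beta}\int_0^1du\,u^{-\delta}\exp\Big[-(1-u)\frac{\omega t}{2b}e^{-i\beta}\Big],\qquad U_\pm=\frac{U(\delta_+)\pm U(\delta_-)^*}{2}. \tag{18}
$$

In the $\varphi\varphi$ term, the Dirac equation reduces $m+i\hat\ell$ to $i\hat k$ in one diagram and to $-i\hat k'$ in the other. The pair current $J$ is conserved, so $(kJ)=(k'J)$. Up to phases, the amplitudes for a final photon of mode 1 or 2 are

$$
\mathcal M_1=\frac{e^2}{b}\,U_-\,(k'J),\qquad \mathcal M_2=\frac{e^2t}{b}\,U_+\,(\varepsilon'J). \tag{19}
$$

The sum of $J_aJ_c^*$ over pairs is twice the absorptive part of the lowest-level two-point function. It equals

$$
\frac b{\pi^2}\,e^{-q^2/2b}\,\mathrm{Im}H(s)\,\varepsilon''_a\varepsilon''_c .
$$

The two pair states contribute equally to this sum and have the same $|U_\pm|$. Equation (1) gives $\mathrm{Im}H\,ds=\pi s\,dv$. Integrating over the photon with Eq. (17), we obtain

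$$
W_{\gamma e^+e^-}=\frac{\alpha^2}{2\pi^2b}\int_0^{v_0}\!dv\int_0^{\omega-\sqrt s}\!t\,dt\int_0^{2\pi}\!d\beta\;e^{-q^2/2b}\Big[p\,|U_-|^2+\Big(p+\frac{st^2}{\omega^2p}\Big)|U_+|^2\Big], \tag{20}
$$

with $s=s_v$ and $v_0=\sqrt{1-4m^2/\omega^2}$. This is the complete decay probability at order $\alpha^2$ in the window (4), for any field strength.

For $\omega^2\ll b$ one has $U=e^{-i\beta}$. With $\sigma=s/\omega^2$, the integrals over $t$ are

$$
\int p\,t\,dt=\frac{\omega^3}8(1-\sigma^2+2\sigma\ln\sigma),\qquad \int\frac{st^3dt}{\omega^2p}=-\frac{\omega^3\sigma}2\big[(1+\sigma)\ln\sigma+2(1-\sigma)\big].
$$

Therefore

$$
W_{\gamma e^+e^-}=\frac{\alpha^2\omega^3}{8\pi b}\int_0^{v_0}dv\,\big[(1-\sigma)(1-3\sigma)-2\sigma^2\ln\sigma\big]\;\longrightarrow\;\frac{\alpha^2\omega^3}{8\pi b}\qquad(\omega\gg m). \tag{21}
$$

### 5.2. The channel $\gamma_1\to\gamma_1\gamma_2$

As in Ref. [4], we use the one-loop vertex and the one-loop dispersion law. The collinear amplitude of this channel vanishes [1], so at order $\alpha^3$ only noncollinear momenta contribute. For them $\kappa$ stays finite as $\alpha\to0$. The mode-2 photon must then lie close to the threshold, where

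$$
H\simeq\frac{\pi m}{\sqrt{4m^2-s}},\qquad \frac{dH}{ds}\simeq\frac{H^3}{2\pi^2m^2}.
$$

Only the lowest level is singular there. With $\widetilde M^2=M^2e^{-q^2/2b}$, the dispersion law and the wave-function renormalization are, to leading order,

$$
\kappa=\widetilde M^2H,\qquad Z=\Big(\widetilde M^2\frac{dH}{ds}\Big)^{-1}=\frac{2\pi^2m^2\widetilde M^4}{\kappa^3}.
$$

Let $C$ be $(e^2/b)\,U_-\,(k'\varepsilon'')$ averaged over the two pair states. It is even in $v$, and hence regular at $s=4m^2$. By the cutting rule, the splitting amplitude equals $C\widetilde M^2H/e$ plus a term regular at the threshold. Since $H\sim1/\alpha$, the regular term is a relative correction of order $\alpha$.

The pole thus has the weight $Z|C|^2\kappa^2/e^2$, while the continuum near threshold has the weight $|C|^2\widetilde M^2s\,dv/e^2$. The splitting probability therefore follows from the first term of Eq. (20) by setting $v=0$ and replacing $\int dv$ with $\pi^2\widetilde M^2/2\kappa$. Using $t\,dt=\omega\,d\omega'$, we find

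$$
\frac{dW_{1\to12}}{d\omega'}=\frac{\alpha^3p}{4\pi}\int_0^{2\pi}d\beta\;\frac{e^{-q^2/b}\,\big[\mathrm{Im}\,U(\omega\omega'/2b)\big]^2}{\omega'-t\cos\beta}. \tag{22}
$$

Here $t^2=2\omega\omega'-\omega^2+4m^2$ and $\omega/2-2m^2/\omega<\omega'<\omega-2m$. For $\omega^2\ll b$ the integral equals $2\pi/(\omega'+p)$, and Eq. (3) is recovered.

Like Eq. (3), this is a one-loop result. A mode-2 photon so close to the threshold mixes with positronium [17], which can change the bound-state yield at order $\alpha^3$. The order-$\alpha^2$ probability (20) is not affected.

## 6. The Total Probability in a Strong Field

Section 5 treats $M^2$ as small. We now take $\alpha\to0$ at fixed $m$, $\omega$ and $M$, so that $b\sim1/\alpha$ and the dispersion is kept to all orders.

In this limit a loop with $n$ longitudinal photons is at most of order $e^nb\sim e^{n-2}$. The photon field and the conserved current $j_a$ are therefore Gaussian at leading order. Mode 1 is free. Mode 2 has the propagator and spectral density

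$$
D(s)=\frac1{q^2-s-M^2H(s)},\qquad \rho(s,q^2)=\frac1\pi\,\mathrm{Im}\,D .
$$

The density consists of the photon pole below $4m^2$ and the pair continuum above it.

Varying Eq. (10) with respect to $\varphi$ and using $\partial_aj_a=0$ gives the interaction $-\partial_i\varphi\,F_{ia}j_a/b$. In canonical normalization, the incident photon thus couples to the operator $F_{1a}j^a/B$. The total probability is the two-point function of this operator divided by $2\omega$, and it factorizes by Wick's theorem.

Maxwell's equation gives $j_a=\kappa A_a$ on the whole mode-2 spectrum. The two terms of $F_{1a}=\partial_1A_a-\partial_aA_1$ then give

$$
|\mathcal M_{12}|^2=\frac{\kappa^2\omega^2p^2\sin^2\beta}{B^2s},\qquad |\mathcal M_{22}|^2=\frac{(\omega^2-s'-s'')^2}{4B^2s's''}\,(k_1'\kappa''+k_1''\kappa')^2 .
$$

On the poles, $\kappa=M^2H$ and these are the squared splitting amplitudes of Ref. [4]. The total probability is $W=W_{12}+W_{22}$, where

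$$
W_{12}=\frac1{16\pi^2B^2}\int t\,dt\,d\beta\,\sin^2\beta\int\frac{ds}{s}\,\rho(s,q^2)\,\kappa^2p, \tag{23}
$$

$$
W_{22}=\frac1{16\pi^2\omega}\int d^2k'_\perp\int\frac{ds'\,ds''\,\rho'\rho''\,|\mathcal M_{22}|^2}{\sqrt{(\omega^2-s'-s'')^2-4s's''}} . \tag{24}
$$

The integration regions are $t+\sqrt s<\omega$ and $\sqrt{s'}+\sqrt{s''}<\omega$. The transverse integrand in Eq. (24) falls as $k_\perp'^{-4}$, so momenta of order $\sqrt b$ do not contribute. These formulas contain both splitting channels as well as the final states with pairs.

For $\omega\gg m$ the integrals can be done. Since $D(0)=1/q^2$,

$$
\int\frac{\rho(s')\,ds'}{s'(s'-s)}=\frac{D(s)-1/q^2}{s}.
$$

As $m\to0$, $H\to-1$ off the cut, and the right side tends to a sum of two poles. Hence

$$
\frac{\rho(s,q^2)}s\;\longrightarrow\;\frac{M^2\,\delta(s)}{q^2(q^2+M^2)}+\frac{\delta(s-q^2-M^2)}{q^2+M^2}. \tag{25}
$$

The first term collects the photon pole and the pairs with $s\sim m^2$. It corresponds to the Alfvén mode of the bosonized theory of Ref. [18].

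Set $\mu=M^2/\omega^2$ and measure the transverse momenta $\mathbf t$ and $\mathbf q=(1,0)-\mathbf t$ in units of $\omega$. The second term of Eq. (25) does not contribute to Eq. (23), where $\kappa\ge0$. In Eq. (24) it can occur only once, because $t+q\ge1$. We obtain

$$
W=\frac{\alpha^2\omega^3}{16\pi eB}\,\big[F_1(\mu)+F_2(\mu)+F_3(\mu)\big],\qquad m^2\ll\omega^2\ll eB, \tag{26}
$$

where $F_1$ comes from $W_{12}$, and $F_2$, $F_3$ come from $W_{22}$:

$$
F_1=\frac4\pi\int_{t<1}d^2t\,\frac{(1-t^2)\,q^2\sin^2\beta}{q^2+\mu},\qquad
F_2=\frac{2\mu}\pi\int\frac{d^2t\,(t_1q^2+q_1t^2)^2}{t^2q^2(t^2+\mu)(q^2+\mu)},
$$

$$
F_3=\frac4\pi\int_{t^2<1-\mu}d^2t\,\frac{(1-t^2-\mu)(t_1q^2-q_1\mu)^2}{(t^2+\mu)\,q^2(q^2+\mu)} .
$$

In $F_1$, the angular integral gives $2\int_0^1(1-y)(1-\mu w)\,dy$. Here $y=t^2$, and $w$ is the smaller root of $y=1/w-\mu/(1-w)$. Changing the variable to $w$ and putting $\Delta=\sqrt{\mu^2+4\mu}$ yields

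$$
F_1=1-\mu\Big[1-\frac{\mu^2}2+\Big(\frac\mu2-1\Big)\Delta+2(1+\mu)\ln\frac{2+\mu+\Delta}{2+2\mu}\Big]. \tag{27}
$$

In $F_2$, regard $\mathbf t$ and $\mathbf q$ as complex numbers. The numerator is then $[\mathrm{Re}(\mathbf{tq})]^2=[t^2q^2+\mathrm{Re}(\mathbf t^2\mathbf q^2)]/2$. Partial fractions and a Feynman parameter $x$, with $z=x(1-x)$, give

$$
F_2=\int_0^1dx\Big[\frac\mu{z+\mu}+\frac{z^2}\mu\Big(\frac1z-\frac2{z+\mu x}+\frac1{z+\mu}\Big)\Big].
$$

With $c=\sqrt{1+4\mu}$, this is

$$
F_2=2\mu\Big[1+\frac2c\ln\frac{c+1}{c-1}-(1+\mu)\ln\frac{1+\mu}\mu\Big]. \tag{28}
$$

The term $F_3$ vanishes for $\mu\ge1$. For $\mu<1$, use

$$
\frac{(t_1q^2-q_1\mu)^2}{q^2(q^2+\mu)}=t_1^2+\frac{\mu q_1^2}{q^2}-\frac\mu{q^2+\mu}.
$$

Angular integration, now with $y=t^2+\mu$, gives

$$
F_3=2\int_\mu^1dy\,\frac{1-y}{y}\Big[(1-\mu)y+\mu(1+\mu)-\frac{2\mu}{\sqrt{(1-y)^2+4\mu}}\Big],
$$

and so

$$
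F_3=(1-\mu)^3-2\mu(1-\mu^2)-2\mu(2+\mu)\ln\mu-\frac{4\mu}c\ln\frac{(1+c)^3}{8\mu^{3/2}(c+2\sqrt\mu)} . \tag{29}
$$

As $\mu\to0$, the terms $\mu\ln\mu$ cancel between $F_2$ and $F_3$. The sum in Eq. (26) tends to 2, in agreement with the tree-level result (21). As $\mu\to\infty$, one has $F_1\simeq4/(3\mu)$ and $F_2\to1$.

Two consequences follow for Eq. (3).

First, $W_{1\to12}$ is only the pole part of $W_{12}$, and $F_1\le1$. Hence $W_{1\to12}\le\alpha^2\omega^3/(16\pi eB)$. The value $\alpha^3\omega/16$ violates this bound when $\omega^2<\pi\alpha eB$. Equation (3) therefore needs the further condition $\omega^2\gg\alpha eB$.

Second, when that condition holds,

$$
\frac{W}{W_{1\to12}}\simeq\frac{2\,\omega^2}{\pi\alpha\,eB}\approx87\,\frac{\omega^2}{eB}\gg1 . \tag{30}
$$

Wherever the formula $\alpha^3\omega/16$ is valid, it describes a small fraction of the decays.

## 7. Conclusions

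The field-independent vector and axial amplitudes of Refs. [4, 6] have been extended from three vertices to any number, Eqs. (12)–(16), for arbitrary polarizations and any ratio $\omega/m$. Amplitudes with three or more mode-1 photons vanish at this order. Their $1/B$ terms have not been calculated.

Between the two lowest pair thresholds, the one-loop spectrum of $\gamma_1\to\gamma_1\gamma_2$ is given at order $\alpha^3$ by Eq. (22) for any field strength. The decay of lowest order in this interval is $\gamma_1\to\gamma e^+e^-$, Eq. (20).

In a strong field, all channels are combined in Eqs. (23) and (24), and at high energy in the closed form (26)–(29). The total probability there is of order $\alpha^2\omega^3/eB$ rather than $\alpha^3\omega$. These probabilities hold in the magnetized vacuum at leading order in $\alpha$. Plasma effects and Coulomb corrections near the thresholds are not included.
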